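\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\Iw}{\mathbf{I}}
\newcommand{\QG}{\mathbf{Q}_{G}}
\newcommand{\af}{\mathrm{af}}
\newcommand{\Wp}{W_{\af}^{\ge 0}}
\newcommand{\WJ}{(W^{J})_{\af}}
\newcommand{\BG}{\mathrm{BG}}
\newcommand{\SLS}{\mathbb{B}^{\frac{\infty}{2}}}
\newcommand{\sell}{\ell^{\frac{\infty}{2}}}
\newcommand{\KG}{K'_{\widetilde{\Iw}}(\QG)}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\bra}[1]{[\![#1]\!]}
\newcommand{\pra}[1]{(\!(#1)\!)}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\nul}{nul}
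\DeclareMathOperator{\gch}{gch}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{\bf A short proof of the Pieri-Chevalley formula \\
for semi-infinite flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Kato, Naito, and Sagaki that expands
the product of a semi-infinite Schubert class and a dominant line bundle as a
sum over semi-infinite Lakshmibai-Seshadri paths. Both sides satisfy the same
Demazure recursion, and a solution of this recursion is determined by a single
coefficient. The recursion for the sum over paths is checked one time step at
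a time, by means of Demazure operators with a fractional exponent. The proof
uses no standard monomial theory, no crystal structure on paths, and no
resolution of semi-infinite Schubert varieties.
\end{abstract}

\section{Introduction.}

Let $G$ be a simply-connected simple complex algebraic group, with Borel
subgroup $B$ and maximal torus $H\subset B$. In $K_H(G/B)$, the product of a
Schubert class and a dominant line bundle is a positive sum of Schubert
classes, indexed by Lakshmibai-Seshadri (LS) paths. Pittie and Ram \cite{PR}
proved this Pieri-Chevalley formula using Demazure operators and the root
operators of \cite{Lit}. Littelmann and Seshadri \cite{LiSe} derived it from
standard monomial theory (SMT), and Lenart and Shimozono \cite{LeSh} extended
it to Kac-Moody flag manifolds.

Kato, Naito, and Sagaki \cite{KNS} obtained the analogous formula for the
semi-infinite flag manifold $\QG$, which has no smallest Schubert variety from
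which an induction could start. They develop an SMT for semi-infinite LS
paths, based on the path model for level-zero crystals \cite{INS,NS} and on
tensor product theorems for these crystals. They also compute the cohomology
of line bundles, using an infinite Bott-Samelson tower and the singularities
of quasi-map spaces. The later formulas for antidominant and arbitrary weights
\cite{NOS,LNS} take their results as input, and we know of no other proof.
The purpose of this paper is to replace both halves of their argument by short
ones.

To state the results, let $P\supset P^+$ be the weight lattice and the set of
dominant weights, $W_\af=W\ltimes Q^\vee$ the affine Weyl group, and
$w_\circ\in W$ the longest element. For $\nu\in P^+$ and $x\in W_\af$, let
$R_x(\nu)$ be the dual of the level-zero Demazure module of extremal weight
$-x\nu$, and $\chi_x(\nu)$ its graded character. The sum
$R_G=\bigoplus_\nu R_e(\nu)$ is the ring of dual global Weyl modules, and
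$\QG=\Proj R_G$ has Schubert varieties $\QG(x)$ for
$x\in\Wp=W\times Q^{\vee,+}$. The only geometric fact we need is the
following.

\begin{ithm}[$\doteq$ Theorem~\ref{thm:BW}]
Let $x\in\Wp$. The space $H^0(\QG(x),\CO_{\QG}(\lambda))$ equals
$R_x(-w_\circ\lambda)$ if $\lambda\in P^+$, and is zero for all other
$\lambda\in P$.
\end{ithm}

Let $\SLS_{\succeq x}(\lambda)$ be the set of semi-infinite LS paths $\eta$ of
shape $\lambda$ whose final direction lies above $x$, and let $\iota(\eta,x)$
be the initial direction of $\eta$ with respect to $x$. We write
$e^{\gamma+k\delta}=q^ke^\gamma$ for $\gamma\in P$, where $\delta$ is the null
root. The main result is \cite[Theorem~4]{KNS}:

\begin{ithm}[$\doteq$ Theorem~\ref{thm:PC}]\label{ithm:PC}
For all $\lambda\in P^+$ and $x\in\Wp$, the equality
\begin{equation}\label{eq:PC}
[\CO_{\QG}(\lambda)]\cdot[\CO_{\QG(x)}]
=\sum_{\eta\in\SLS_{\succeq x}(-w_\circ\lambda)}
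 e^{\wt(\eta)}\,[\CO_{\QG(\iota(\eta,x))}]
\end{equation}
holds in the equivariant $K$-group $\KG$.
\end{ithm}

One point in this statement needs care. In \cite{KNS}, $\QG$ is introduced as
the reduced scheme of Drinfeld-Pl\"ucker data and is then identified with
$\Proj R_G$; the $K$-classes are built from $R_G$-modules. We take $\Proj R_G$
as the definition. In types $A$ and $C$, the two constructions are the same.
In all other types, we show in Appendix~\ref{sec:scheme} that the two scheme
structures differ, and that \eqref{eq:PC} fails for the Drinfeld-Pl\"ucker
one. So this choice of definition loses nothing.

The proof of Theorem~\ref{ithm:PC} goes as follows. The characters
$(\chi_x(\nu))_{x\in W_\af}$ satisfy the Demazure recursion and are
quasi-periodic in $x$; we call such a family a Demazure family. Looking at
weights of maximal norm shows that a Demazure family is determined by one
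coefficient. This replaces the missing base of the induction. Next, we cut
$[0,1]$ into $n$ equal parts, which factors the sum over paths into $n$
operators. After $k$ of them have been applied, the recursion still holds,
provided that the Demazure operator is given a fractional exponent. For $k=n$
the exponent is zero, so the sum over paths is again a Demazure family.
Finally, the one coefficient to be compared is a product of geometric series.

We quote two groups of results: standard facts on global Weyl modules,
including the Demazure character formula (Section~\ref{subsec:ext}), and four
elementary properties of the semi-infinite Bruhat order
(Appendix~\ref{sec:basic}). All of them predate \cite{KNS} and are used there
as well. We use no result of \cite{KNS}, and we do not use the path model
theorems of \cite{INS,NS}. Normality, higher cohomology vanishing, and the
crystal isomorphism of \cite{KNS} are not needed for \eqref{eq:PC}, and we do
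not reprove them.

Several ideas come from earlier work. Verifying a path formula with Demazure
operators is the method of \cite{PR,LeSh}. In the semi-infinite setting it
appears in \cite{NOS}, where it is combined with crystal strings, and SMT
supplies the initial case. That the difference equations coming from Demazure
operators characterize the $\chi_x(\nu)$ is noted in \cite{Kat}. The
factorization into operators is modeled on Lenart-Postnikov \cite{LP}, and
Lemma~\ref{lem:lift} is a version of the lemmas on chains in
\cite[Sect.~4]{Lit} and \cite[Sect.~4]{INS}. The $\mathrm{SL}_2$-induction in
Section~\ref{sec:geo} is the classical one of Demazure, also used in
\cite{Kat}. What appears to be new is the fractional recursion
\eqref{eq:frac}, which takes the place of root operators, and its combination
with uniqueness, which takes the place of SMT.

The plan of the paper is as follows. Section~\ref{sec:alg} fixes notation, and
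Section~\ref{sec:fam} states the results on Demazure families.
Sections~\ref{sec:geo} and~\ref{sec:K} treat the geometry and deduce
\eqref{eq:PC}. The two theorems of Section~\ref{sec:fam} are proved in
Sections~\ref{sec:prfA} and~\ref{sec:prfB}. Appendices~\ref{sec:basic}
and~\ref{sec:Deo} concern the semi-infinite Bruhat order, and use only the
definitions in Section~\ref{sec:alg}. Appendix~\ref{sec:scheme} is not used in
the proof.

\section{Algebraic setting.}\label{sec:alg}

\subsection{Affine Lie algebras.}

Let $\Fg\supset\mathfrak b$ be the Lie algebras of $G\supset B$, and let $N$
and $N^-$ be the unipotent radicals of $B$ and of its opposite. We use the
usual notation $\Delta\supset\Delta^+$, $\alpha_i$, $\varpi_i$ ($i\in I$),
$\rho$, $\rho^\vee$, $Q^+$, $Q^\vee\supset Q^{\vee,+}$, and we denote the
highest root by $\theta$. We write $\xi\le\zeta$ if $\zeta-\xi\in Q^{\vee,+}$,
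and $\nu_i:=\pair{\nu}{\alpha_i^\vee}$ for $\nu\in P$.

Let $\Fg_\af$ be the untwisted affine Lie algebra, with real roots
$\Delta+\BZ\delta$ and simple roots $\alpha_i$, $i\in I_\af=I\sqcup\{0\}$. Its
Weyl group $W_\af=\{wt_\xi\mid w\in W,\ \xi\in Q^\vee\}$ acts on
$P\oplus\BZ\delta$, with $t_\xi\gamma=\gamma-\pair{\gamma}{\xi}\delta$. We
denote the coefficient of $\delta$ in $\gamma$ by $\nul(\gamma)$.

Set $\BK:=\BZ\pra{q^{-1}}$, and let $\CA:=\BK[P]$ be the group ring. With
$q=e^\delta$, the group $W_\af$ acts on $\CA$ by $\BK$-algebra automorphisms.
For $\gamma\in P$, let $[e^\gamma]f\in\BK$ be the coefficient of $e^\gamma$ in
$f\in\CA$, and put $[e^{\gamma+k\delta}]f:=q^{-k}[e^\gamma]f$. An infinite sum
in $\CA$ is said to converge if its terms are supported on one finite subset
of $P$ and their degrees in $q$ tend to $-\infty$. The Demazure operators are
\[
D_if:=\frac{f-e^{\alpha_i}s_if}{1-e^{\alpha_i}},\qquad i\in I_\af .
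\]

\subsection{Parabolic semi-infinite Bruhat graph.}

Put $\sell(wt_\xi):=\ell(w)+2\pair{\rho}{\xi}$. The graph $\BG$ has vertex set
$W_\af$, and an edge $y\to s_\beta y$ for each positive real root $\beta$ with
$\sell(s_\beta y)=\sell(y)+1$.

For $J\subset I$, let $\Delta_J$, $Q_J^\vee$, and $W_J$ be the corresponding
root system, coroot lattice, and Weyl group, and put
$(W_J)_\af:=W_J\ltimes Q_J^\vee$. Each coset
\begin{equation}\label{eq:coset}
wt_\xi(W_J)_\af=\{wut_{\xi+\gamma}\mid u\in W_J,\ \gamma\in Q_J^\vee\}
\end{equation}
contains exactly one element that keeps all positive roots in
$\Delta_J+\BZ\delta$ positive (Peterson; see \cite[Sect.~2]{INS}). Let $\WJ$
be the set of these representatives, and $\Pi^J:W_\af\to\WJ$ the projection.
We abbreviate $\Pi^J(y)$ to $\ol y$, and call $y$ a lift of $\ol y$. Let
$\BG^J$ be the full subgraph of $\BG$ on $\WJ$. The semi-infinite Bruhat order
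$b\preceq c$ on $\WJ$ means that $\BG^J$ contains a directed path from $b$ to
$c$; the case $J=\emptyset$ gives the order on $W_\af$.

The following analog of Deodhar's lemma is due to \cite{KNS}. We give a short
proof in Appendix~\ref{sec:Deo}.

\begin{prop}\label{prop:Deo}
Let $x\in W_\af$ and $c\in\WJ$, with $c\succeq\ol x$. Among the lifts $y$ of
$c$ with $y\succeq x$, there is a least one. We denote it by $\up(x,c)$.
\end{prop}

\subsection{Semi-infinite Lakshmibai-Seshadri paths.}\label{subsec:LS}

Fix $\lambda\in P^+$, and let $J:=\{i\in I\mid\lambda_i=0\}$, so that
$y\lambda=\ol y\lambda$. For a rational number $0<a\le1$, an edge
$b\to s_\beta b$ of $\BG^J$ is an \emph{$a$-edge} if
$a\pair{b\lambda}{\beta^\vee}\in\BZ$. We write $b\preceq_ac$ if there is a
directed path of $a$-edges, possibly empty, from $b$ to $c$. Thus $\preceq_1$
is $\preceq$.

A semi-infinite LS path of shape $\lambda$ is a sequence
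$\eta=(x_1,\dots,x_l;a_0,\dots,a_l)$, where $x_1\succ\dots\succ x_l$ in $\WJ$,
the numbers $0=a_0<\dots<a_l=1$ are rational, and $x_u\succeq_{a_u}x_{u+1}$
for $1\le u<l$. Its weight is $\wt(\eta):=\sum_u(a_u-a_{u-1})x_u\lambda$. For
$x\in W_\af$, let $\SLS_{\succeq x}(\lambda)$ be the set of paths with
$x_l\succeq\ol x$. For such a path, put $y_{l+1}:=x$,
$y_u:=\up(y_{u+1},x_u)$, and $\iota(\eta,x):=y_1$.

Fix an integer $n\ge1$ divisible by every nonzero
$\pair{\lambda}{\alpha^\vee}$, $\alpha\in\Delta$. An edge of $\BG^J$ joins
distinct cosets, so it has $\pair{b\lambda}{\beta^\vee}\ne0$. Hence every
$a_u$ lies in $\frac1n\BZ$. Setting $c_k:=x_u$ for $a_{u-1}<k/n\le a_u$, we
identify $\SLS_{\succeq x}(\lambda)$ with the set of sequences
\begin{equation}\label{eq:chain}
c_1\succeq_{1/n}c_2\succeq_{2/n}\cdots\succeq_{(n-1)/n}c_n
\succeq_1c_{n+1}:=\ol x .
\end{equation}
Since $\up(y,\ol y)=y$, the repetitions do not affect $\iota(\eta,x)$. Also,
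\begin{equation}\label{eq:wt}
\wt(\eta)=\frac1n\sum_{k=1}^nc_k\lambda
=x\lambda+\sum_{k=1}^n\frac kn(c_k\lambda-c_{k+1}\lambda)
\in P\oplus\BZ\delta .
\end{equation}
By Lemma~\ref{lem:easy}\,(1), we have $\nul(\wt(\eta))\le\nul(x\lambda)$, and
each value of $\nul(\wt(\eta))$ is taken by only finitely many
$\eta\in\SLS_{\succeq x}(\lambda)$.

\subsection{Extremal weight modules and their Demazure submodules.}
\label{subsec:ext}

For $i\in I$, let $X_i$ be the classical limit of Kashiwara's extremal weight
module of extremal weight $-\varpi_i$. By \cite[Sect.~5]{Kas02}, it is an
integrable $\Fg_\af$-module, its weight space of weight $-x\varpi_i$ is
spanned by an extremal vector $v_{i,x}$, and it has a
$\Fg[z^{\pm1}]$-linear automorphism $z_i$ of weight $\delta$. For
$\nu\in P^+$ and $x\in W_\af$, set
\[
v_x(\nu):=\bigotimes_{i\in I}v_{i,x}^{\otimes\nu_i},\qquad
M_x(\nu):=U(\mathfrak b\oplus z\Fg[z])\,v_x(\nu)
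\subset\bigotimes_{i\in I}X_i^{\otimes\nu_i}.
\]
Let $R_x(\nu)$ be the restricted dual of $M_x(\nu)$, and
$\chi_x(\nu):=\gch R_x(\nu)$ its character. For $\nu\in P\setminus P^+$, both
are defined to be zero. Applying $z_i^{\pair{\varpi_i}{\xi}}$ to every factor
$X_i$ maps $M_x(\nu)$ isomorphically onto $M_{xt_\xi}(\nu)$, and hence
\begin{equation}\label{eq:trans}
\chi_{xt_\xi}(\nu)=q^{-\pair{\nu}{\xi}}\chi_x(\nu).
\end{equation}
We quote the following facts.

\begin{thm}\label{thm:known}
\mbox{}
\begin{enumerate}
\item[\rm(1)] {\rm(\cite[Theorems~1.4, 1.6, and the proof of
Theorem~3.3]{Kat})} For $\nu\in P^+$, the space $M_e(\nu)$ is the global Weyl
module over $\Fg[z]$ of lowest weight $-\nu$, and it contains $M_x(\nu)$ for
all $x\in\Wp$. The character $\chi_e(\nu)$ lies in $\BZ\bra{q^{-1}}[P]$, is
supported on $\nu-Q^+$, and satisfies
\begin{equation}\label{eq:top}
[e^\nu]\chi_e(\nu)=\prod_{i\in I}\prod_{j=1}^{\nu_i}\frac1{1-q^{-j}} .
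\end{equation}
\item[\rm(2)] {\rm(Frobenius reciprocity; \cite[Sect.~5]{BF})} Let $\nu\in P$.
A regular function $f$ on $G\bra z$ such that $f(ghu)=\nu(h)^{-1}f(g)$ for all
$h\in H$ and $u\in N^-\bra z$ is zero if $\nu\notin P^+$. If $\nu\in P^+$, it
has the form $g\mapsto\phi(gv_e(\nu))$ with $\phi\in R_e(\nu)$.
\item[\rm(3)] {\rm(Demazure character formula; \cite[Sect.~2.8]{Kas05},
\cite[Sect.~4]{Kat})} If $x\in W_\af$, $i\in I_\af$, and $x\prec s_ix$, then
$\chi_x(\nu)=D_i\chi_{s_ix}(\nu)$.
\end{enumerate}
\end{thm}

\section{Demazure families.}\label{sec:fam}

\subsection{Uniqueness.}

\begin{dfn}
A \emph{Demazure family of weight $\nu\in P^+$} is a family
$F=(F_x)_{x\in W_\af}$ of elements of $\CA$ such that
\[
F_x=D_iF_{s_ix}\ \text{ whenever }x\prec s_ix,\qquad
F_{xt_\xi}=q^{-\pair{\nu}{\xi}}F_x\ \text{ for all }\xi\in Q^\vee .
\]
\end{dfn}

By \eqref{eq:trans} and Theorem~\ref{thm:known}, $\chi(\nu):=(\chi_x(\nu))_x$
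is such a family.

\begin{prop}\label{prop:uniq}
A Demazure family $F$ of weight $\nu$ is determined by $[e^\nu]F_e$.
\end{prop}

\begin{proof}
By linearity, it suffices to show that $[e^\nu]F_e\ne0$ if $F\neq0$. Take a
$W$-invariant Euclidean norm on $P$, and put $\|\gamma+k\delta\|:=\|\gamma\|$.
Modulo terms of smaller norm, $D_ie^\gamma$ equals $e^\gamma+e^{s_i\gamma}$,
$e^\gamma$, or $0$, according as $\pair{\gamma}{\alpha_i^\vee}$ is negative,
zero, or positive. So if $f$ is supported in the ball of radius $\|\gamma\|$,
then so is $D_if$, and
\begin{equation}\label{eq:ext}
[e^\gamma]D_if=[e^{s_i\gamma}]f\qquad
\text{if }\pair{\gamma}{\alpha_i^\vee}\ge0 .
\end{equation}

By Lemma~\ref{lem:easy}\,(3), every $F_x$ is obtained by applying Demazure
operators to some $F_{t_\xi}=q^{-\pair{\nu}{\xi}}F_e$. In particular,
$F_e\ne0$. Also, $F_e=D_iF_{s_i}$ is $s_i$-invariant for each $i\in I$. Hence
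we can choose a dominant weight $\gamma$ of maximal norm in the support of
$F_e$, and all the $F_x$ are supported in the ball of radius $\|\gamma\|$.

If $x\prec s_ix$, then $\pair{x\gamma}{\alpha_i^\vee}\ge0$ by (P2) of
Appendix~\ref{sec:basic}, and \eqref{eq:ext} gives
$[e^{x\gamma}]F_x=[e^{s_ix\gamma}]F_{s_ix}$. Thus $[e^{x\gamma}]F_x$ does not
depend on $x$. Taking $x=t_\xi$, we obtain
$[e^\gamma]F_e=q^{\pair{\gamma-\nu}{\xi}}[e^\gamma]F_e$ for all
$\xi\in Q^\vee$. Since $[e^\gamma]F_e\ne0$, this forces $\gamma=\nu$.
\end{proof}

\subsection{Sums over paths.}

\begin{thm}\label{thm:A}
Let $\lambda,\mu\in P^+$, and let $F$ be a Demazure family of weight $\mu$.
Then the sums
\[
(\sC_\lambda F)_x:=\sum_{\eta\in\SLS_{\succeq x}(\lambda)}
e^{\wt(\eta)}F_{\iota(\eta,x)},\qquad x\in W_\af,
\]
converge in $\CA$ and form a Demazure family of weight $\lambda+\mu$.
\end{thm}

\noindent The proof is given in Section~\ref{sec:prfA}.

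\begin{thm}\label{thm:B}
For all $\lambda,\mu\in P^+$, we have
$\sC_\lambda\chi(\mu)=\chi(\lambda+\mu)$.
\end{thm}

\noindent The proof is given in Section~\ref{sec:prfB}. The case $\mu=0$
recovers the character formula of \cite{NS}.

\section{Semi-infinite Schubert varieties.}\label{sec:geo}

\subsection{Geometric setting.}

Let $\Iw\subset G\bra z$ be the Iwahori subgroup determined by $B$, and
$\widetilde\Iw$ its extension by loop rotation. The inclusions
$M_x(\nu+\nu')\subset M_x(\nu)\otimes M_x(\nu')$ make
$R_x:=\bigoplus_{\nu\in P^+}R_x(\nu)$ a commutative ring, generated by the
$R_x(\varpi_i)$. The matrix coefficients $g\mapsto\phi(gv_x(\nu))$ embed $R_x$
into $\BC[\Iw]$, so $R_x$ is a domain.

For $x\in\Wp$, the ring $R_x$ is a quotient of $R_G:=R_e$. Using the
$P^+$-graded $\Proj$, we set
\[
\QG(x):=\Proj R_x\ \subset\ \QG:=\Proj R_G\ \subset\
\prod_{i\in I}\Proj\Sym R_e(\varpi_i).
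\]
Thus $\QG(x)$ is the reduced closure of the $\Iw$-orbit of the point
$([v_{i,x}])_{i\in I}$. For $\nu\in P$, let $\CL(\nu)$ be the restriction of
$\boxtimes_i\CO(\nu_i)$. In the notation of \cite{KNS},
$\CO_{\QG}(\lambda)=\CL(-w_\circ\lambda)$.

\begin{rem}
The fiber of $\CL(\nu)$ at the point labeled by $x$ has weight $x\nu$. This is
the labeling required by \cite[Theorems~2 and~4]{KNS}. The coordinates printed
in \cite[Sect.~4.2]{KNS} differ from it by $\xi\mapsto-w_\circ\xi$; compare
the classes $\ol{\CO}_x$ in \cite{Orr}.
\end{rem}

\subsection{Global sections of line bundles.}

\begin{thm}\label{thm:BW}
For $x\in\Wp$ and $\nu\in P$, we have $H^0(\QG(x),\CL(\nu))=R_x(\nu)$.
\end{thm}

\begin{proof}
Write $\Gamma_x$ for the left-hand side. It contains $R_x(\nu)$ because $R_x$
is a domain, so we must show that $\Gamma_x\subset R_x(\nu)$. For $x=e$, pull
back along the dominant orbit map $G\bra z\to\QG$ and apply
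Theorem~\ref{thm:known}\,(2). The case $x=t_\xi$ follows, since the $z_i$ give
an isomorphism $R_{t_\xi}\cong R_e$ of $P^+$-graded rings. By
Lemma~\ref{lem:easy}\,(3), it remains to deduce the assertion for $x$ from
that for $y=s_ix$, when $x\prec y$.

Let $S\cong\mathrm{SL}_2$ correspond to the roots $\pm\alpha_i$, and let
$B_S$ be its Borel subgroup with root $\alpha_i$. For $\nu'\in P^+$, the
vectors $v_x(\nu')$ and $v_y(\nu')$ are lowest and highest weight vectors of
one simple $S$-module. By the Poincar\'e-Birkhoff-Witt theorem, $M_x(\nu')$ is
therefore the $S$-module generated by $M_y(\nu')$. Hence $S$ acts on $R_x$,
the map $R_x\to R_y$ is surjective, and the coaction
$R_x\to\BC[S]\otimes R_y$ is injective. The last statement says that the
action map $S\times\QG(y)\to\QG(x)$ is dominant. Pulling back along it gives
injections
\begin{equation}\label{eq:ind}
R_x(\nu)\subset\Gamma_x\hookrightarrow(\BC[S]\otimes\Gamma_y)^{B_S}
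=(\BC[S]\otimes R_y(\nu))^{B_S},
\end{equation}
which preserve weights. (The sections on $S\times\QG(y)$ are
$\BC[S]\otimes\Gamma_y$, because $\QG(y)$ is integral, so that $\Gamma_y$ is
an intersection over affine charts, and $\BC[S]\otimes-$ commutes with
intersections.)

The last space in \eqref{eq:ind} is $H^0$ of the bundle on $S/B_S=\BP^1$ with
fiber $R_y(\nu)$. Grouping weights modulo $\BZ\alpha_i$ splits this bundle
into summands of finite rank. They are globally generated, since $R_y(\nu)$ is
a quotient of the $S$-module $R_x(\nu)$, and so they have no $H^1$. The
character of $H^0$ is thus the Euler characteristic $D_i\chi_y(\nu)$, which
equals $\chi_x(\nu)$ by Theorem~\ref{thm:known}\,(3). Hence the composite
\eqref{eq:ind} is bijective, and $\Gamma_x=R_x(\nu)$.
\end{proof}

\section{$K$-theory of semi-infinite flag manifolds.}\label{sec:K}

We recall the definition in \cite[Sect.~5]{KNS}. Put
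$\Lambda:=\BZ[P]\bra{q^{-1}}$. Consider the formal sums
$f=\sum_{\nu\in P}f_\nu[\CL(\nu)]$, $f_\nu\in\Lambda$, for which
\[
\Psi(f)(\mu):=\sum_{\nu\in P}f_\nu\,\gch H^0(\QG,\CL(\nu+\mu))
\]
converges absolutely in $\Lambda$ for every $\mu\in P$. The group $\KG$
consists of these sums, modulo those with $\Psi(f)(\mu)=0$ for all
sufficiently dominant $\mu$. Line bundles act by shifting $\nu$.

The class of $\CO_{\QG(x)}$ is defined in \cite{KNS} as the alternating sum
given by a graded free resolution of the $R_G$-module
$\bigoplus_\mu H^0(\QG(x),\CL(\mu))$. Equivalently, it is the class on which
$\Psi$ takes the values $\gch H^0(\QG(x),\CL(\mu))$. By Theorem~\ref{thm:BW},
we can write it down directly. The series
$h_x:=\sum_{\mu\in P^+}\chi_x(\mu)T^\mu\in\Lambda\bra{T_i\mid i\in I}$ has
constant term $1$. Define $f_{x,\nu}\in\Lambda$ by
$h_x/h_e=\sum_{\nu\in P^+}f_{x,\nu}T^\nu$. Then
\begin{equation}\label{eq:class}
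[\CO_{\QG(x)}]=\sum_{\nu\in P^+}f_{x,\nu}[\CL(-\nu)],\qquad
\Psi([\CO_{\QG(x)}])(\mu)=\chi_x(\mu)\quad\text{for all }\mu\in P.
\end{equation}
The convergence condition is automatic for sums supported on $-P^+$, since
only finitely many $\nu$ contribute to each $\Psi(f)(\mu)$. An infinite
$\Lambda$-linear combination of the classes \eqref{eq:class}, whose
coefficients tend to $0$ in the $q^{-1}$-adic topology, is summed coefficient
by coefficient. The result is supported on $-P^+$, and $\Psi$ commutes with
the summation.

\begin{thm}[Pieri-Chevalley formula]\label{thm:PC}
Equality \eqref{eq:PC} holds in $\KG$ for all $\lambda\in P^+$ and $x\in\Wp$.
\end{thm}

\begin{proof}
Put $\lambda^*:=-w_\circ\lambda$. We have $\iota(\eta,x)\succeq x$, so
$\iota(\eta,x)\in\Wp$ by \eqref{eq:mono}. By the last sentence of
Section~\ref{subsec:LS}, the right-hand side of \eqref{eq:PC} is a sum of the
kind just described. At each $\mu\in P^+$, the values of $\Psi$ on the two
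sides are $\chi_x(\lambda^*+\mu)$ and $(\sC_{\lambda^*}\chi(\mu))_x$. These
agree by Theorem~\ref{thm:B}.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}.}\label{sec:prfA}

We keep the notation of Section~\ref{subsec:LS}, and work in the domain
$\CA_n:=\BK_n[\frac1nP]$, where $\BK_n:=\BZ\pra{q^{-1/n}}$.

\subsection{Factorization.}

Define $F^0:=F$, and for $1\le k\le n$,
\begin{equation}\label{eq:step}
F^k_x:=\sum_{c\,\succeq_{k/n}\,\ol x}e^{c\lambda/n}F^{k-1}_{\up(x,c)} .
\end{equation}
We check by induction that these sums converge, and that
\begin{equation}\label{eq:per}
F^k_{xt_\xi}=q^{-\pair{\mu+k\lambda/n}{\xi}}F^k_x .
\end{equation}
If $\up(x,c)=wt_\zeta$, then the term indexed by $c$ is
$q^{-\pair{\mu+k\lambda/n}{\zeta}}e^{w\lambda/n}F^{k-1}_w$. As $c$ varies,
$\pair{\mu}{\zeta}$ is bounded below by \eqref{eq:mono}, and
$\pair{\lambda}{\zeta}=-\nul(c\lambda)$ tends to $+\infty$ by
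Lemma~\ref{lem:easy}\,(1). So the sum converges, and \eqref{eq:per} follows
from Lemma~\ref{lem:easy}\,(2). The terms are $\BK_n$-multiples of $|W|$ fixed
elements, so a $\BK_n$-linear operator can be applied to \eqref{eq:step} term
by term.

By \eqref{eq:chain} and \eqref{eq:wt}, we have $F^n=\sC_\lambda F$, with
values in $\CA$. It remains to prove the Demazure recursion for $F^n$.

\subsection{Demazure operators with a fractional exponent.}

Fix $i\in I_\af$, and put $s:=s_i$, $\alpha:=\alpha_i$, and
$m(y):=\pair{y\lambda}{\alpha^\vee}$. We use the notation $c^+$ and
$y^\downarrow$ of Appendix~\ref{sec:basic}. For $r\in\frac1n\BZ$, define a
$\BK_n$-linear operator on the fraction field of $\CA_n$ by
\[
D^{(r)}f:=\frac{e^{r\alpha}f-e^\alpha sf}{1-e^\alpha}.
\]
Then $D^{(0)}=D_i$, and
\begin{equation}\label{eq:D}
e^\gamma D^{(r)}f=D^{(r+\pair{\gamma}{\alpha^\vee})}(e^{s\gamma}f),\qquad
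D^{(0)}=1+D^{(1)},\qquad D^{(r)}D^{(1-r)}=0 .
\end{equation}
The first two identities are immediate. The third holds because
$g=D^{(1-r)}f$ satisfies $sg=e^{(r-1)\alpha}g$. The last two show that
$D^{(0)}$ is idempotent.

Let $\{t\}\in[0,1)$ denote the fractional part of $t$. We prove by induction
on $k$ that
\begin{equation}\label{eq:frac}
F^k_x=D^{(\{km(x)/n\})}F^k_{sx}\qquad\text{whenever }x\prec sx .
\end{equation}
The case $k=0$ is the hypothesis of the theorem, and the case $k=n$ is its
conclusion.

Assume \eqref{eq:frac} for $k-1$. Put $a:=k/n$ and
$E_y:=e^{y\lambda/n}F^{k-1}_y$. For $y\prec sy$, the first identity in
\eqref{eq:D} gives
\begin{equation}\label{eq:E}
E_y=D^{(r(y))}E_{sy},\qquad r(y):=\{(k-1)m(y)/n\}+m(y)/n .
\end{equation}
If $m(y)=0$, then $r(y)=0$. Otherwise $m(y)$ is a positive divisor of $n$, and
so $r(y)$ is the representative of $am(y)$ modulo $\BZ$ in the interval
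$(0,1]$.

Now let $x\prec sx$, and put $b:=\ol x$ and $r:=\{am(b)\}$. Then
$\ol{sx}=b^+$ and $m(b^+)=-m(b)$. We claim that for each $d\succeq_ab^+$, with
$y:=\up(sx,d)$,
\begin{equation}\label{eq:local}
D^{(r)}E_y=\sum_{c\,\succeq_a\,b,\ c^+=d}E_{\up(x,c)} .
\end{equation}
Note that $am(y)=am(d)\equiv-r$ modulo $\BZ$, by Lemma~\ref{lem:lift}\,(1).
The elements $c$ in the sum are given by Lemma~\ref{lem:lift}\,(2), and their
lifts by \eqref{eq:up}.

\paragraph{Case 1: $m(d)>0$.}
The sum is empty, since $m(c^+)\le0$ for all $c$. Also, $y\prec sy$ and
$r(y)=1-r$. Hence $D^{(r)}E_y=D^{(r)}D^{(1-r)}E_{sy}=0$.

\paragraph{Case 2: $m(d)<0$.}
Here $sy\prec y$. If $r\ne0$, the only $c$ is $sd$, with lift $sy$. Since
$r(sy)=r$, equation \eqref{eq:E} gives $D^{(r)}E_y=E_{sy}$. If $r=0$, then $c$
is $d$ or $sd$, with lifts $y$ and $sy$. Since $r(sy)=1$, we get
$D^{(0)}E_y=E_y+D^{(1)}E_y=E_y+E_{sy}$.

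\paragraph{Case 3: $m(d)=0$.}
Here $r=0$, and the only $c$ is $d$, with lift $y^\downarrow$. We have
$D^{(0)}E_y=E_{y^\downarrow}$, by \eqref{eq:E} and the idempotence of
$D^{(0)}$.

\medskip
This proves \eqref{eq:local}. By Lemma~\ref{lem:lift}\,(2), every
$c\succeq_ab$ satisfies $c^+\succeq_ab^+$. Summing \eqref{eq:local} over $d$
therefore gives $D^{(r)}F^k_{sx}=F^k_x$. This proves \eqref{eq:frac}, and hence
Theorem~\ref{thm:A}. \qed

\section{Proof of Theorem~\ref{thm:B}.}\label{sec:prfB}

We first determine the paths all of whose directions are translations; compare
\cite[Sect.~7]{INS}.

\begin{lem}\label{lem:loop}
Let $K:=\{i\in I\mid a\lambda_i\in\BZ\}\supset J$, and let
$\xi,\zeta\in Q^\vee_{I\setminus J}$. Then $\ol{t_\zeta}\succeq_a\ol{t_\xi}$
if and only if
$\zeta-\xi\in\sum_{i\in K\setminus J}\BZ_{\ge0}\alpha_i^\vee$.
\end{lem}

\begin{proof}
We claim that an edge of $\BG^J$ starting in $(W_K)_\af$ is an $a$-edge if and
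only if it ends in $(W_K)_\af$. Write the edge as in (P1), with $w\in W_K$ and
$\alpha\in\Delta^+$. It is an $a$-edge exactly when
$a\pair{\lambda}{\alpha^\vee}\in\BZ$, and it ends in $(W_K)_\af$ exactly when
$\alpha\in\Delta_K$. The second condition implies the first. If
$\alpha\notin\Delta_K$, then $w\alpha>0$, so $\ell(ws_\alpha)>\ell(w)$, and
(P1) gives $\ell(ws_\alpha)=\ell(w)+1$. By the strong exchange property, there
are reduced factorizations $ws_\alpha=w_1s_jw_2$ and $w=w_1w_2$. Then
$w_2\in W_K$ and $\alpha=w_2^{-1}\alpha_j$. Hence $j\notin K$ and
$\alpha^\vee\in\alpha_j^\vee+Q_K^\vee$, so that
$a\pair{\lambda}{\alpha^\vee}\notin\BZ$. This proves the claim.

By Lemma~\ref{lem:easy}\,(2), we may assume that $\xi=0$. If
$\ol{t_\zeta}\succeq_ae$, then $\zeta\in Q_K^\vee$ by the claim, and
$\zeta\ge0$ by Lemma~\ref{lem:easy}\,(1). Conversely, let $\zeta\in Q_K^\vee$
and $\zeta\ge0$. By \eqref{eq:mono} and (P4), there is a directed path from
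$e$ to $\ol{t_\zeta}$ in $\BG^J$. The order-preserving map $\Pi^K$ sends both
endpoints to $e$, so the whole path lies in $(W_K)_\af$. By the claim, it
consists of $a$-edges.
\end{proof}

By Theorem~\ref{thm:A} and Proposition~\ref{prop:uniq}, it suffices to compare
the coefficients of $e^{\lambda+\mu}$ in $(\sC_\lambda\chi(\mu))_e$ and
$\chi_e(\lambda+\mu)$. Each $c_k\lambda$ lies in $\lambda-Q^++\BZ\delta$, and
each $\chi_y(\mu)$ is supported on $\mu-Q^+$. So a path \eqref{eq:chain}
contributes only if $c_k=\ol{t_{\xi_k}}$ with $\xi_k\in Q^\vee_{I\setminus J}$
for all $k$; here $\xi_{n+1}=0$. For such a path, $\iota(\eta,e)=t_{\xi_1}$ by
\eqref{eq:base}. By \eqref{eq:wt} and \eqref{eq:trans}, its contribution is
$q^{-p}\,[e^\mu]\chi_e(\mu)$, where
\[
p=\pair{\mu}{\xi_1}+\frac1n\sum_{k=1}^n\pair{\lambda}{\xi_k}
=\sum_{k=1}^n\pair{\mu+k\lambda/n}{\xi_k-\xi_{k+1}} .
\]
By Lemma~\ref{lem:loop}, the differences $\xi_k-\xi_{k+1}$ range independently
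over the $\BZ_{\ge0}$-spans of the $\alpha_i^\vee$ for which $k\lambda_i/n$ is
a positive integer. For fixed $i\notin J$, this integer takes each of the
values $1,\dots,\lambda_i$ once, since $\lambda_i$ divides $n$. Therefore
\[
[e^{\lambda+\mu}](\sC_\lambda\chi(\mu))_e
=[e^\mu]\chi_e(\mu)\cdot
\prod_{i\in I}\prod_{j=1}^{\lambda_i}\frac1{1-q^{-(\mu_i+j)}}
=[e^{\lambda+\mu}]\chi_e(\lambda+\mu),
\]
by \eqref{eq:top}. This proves Theorem~\ref{thm:B}. \qed

\appendix
\section*{Appendices.}

\section{Basic properties of the semi-infinite Bruhat order.}\label{sec:basic}

Let $\lambda$ and $J$ be as in Section~\ref{subsec:LS}. Fix $i\in I_\af$, and
put $s:=s_i$ and $m(y):=\pair{y\lambda}{\alpha_i^\vee}=m(\ol y)$. We quote
four facts.
\begin{enumerate}
\item[(P1)] (\cite[Proposition~A.1.2]{INS}) The edges of $\BG$ starting at
$wt_\xi$ are the following, where $\alpha\in\Delta^+$: an edge to
$ws_\alpha t_\xi$ if $\ell(ws_\alpha)=\ell(w)+1$, and an edge to
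$ws_\alpha t_{\xi+\alpha^\vee}$ if
$\ell(ws_\alpha)=\ell(w)+1-2\pair{\rho}{\alpha^\vee}$.
\item[(P2)] (\cite[Remark~4.1.3]{INS}) For $y\in W_\af$, we have $y\to sy$ if
$y^{-1}\alpha_i\in\Delta^++\BZ\delta$, and $sy\to y$ otherwise. For $b\in\WJ$,
we have $sb\in\WJ$ if $m(b)\ne0$, and $\ol{sb}=b$ if $m(b)=0$.
\item[(P3)] (\cite[Lemma~2.3.6]{NS}) Let $b\preceq c$ in $\WJ$. If
$m(b)>0\ge m(c)$, then $sb\preceq c$. If $m(b)\ge0>m(c)$, then $b\preceq sc$.
If $m(b)m(c)>0$, then $sb\preceq sc$.
\item[(P4)] (\cite[Lemma~6.1.1]{INS}) For every $K\subset I$, the map $\Pi^K$
preserves the order.
\end{enumerate}

For a simple root $\alpha$ of $\Fg$, one of the two edges in (P1) always
exists, and two such edges in succession lead from $wt_\xi$ to
$wt_{\xi+\alpha^\vee}$. So (P1) gives
\begin{equation}\label{eq:mono}
(w\le w'\text{ and }\xi\le\xi')\ \Longrightarrow\
wt_\xi\preceq w't_{\xi'}\ \Longrightarrow\ \xi\le\xi',
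\end{equation}
where $w\le w'$ is the Bruhat order on $W$.

For $y\in W_\af$, let $y^\uparrow$ and $y^\downarrow$ be the larger and the
smaller of $y$ and $sy$. By (P3) for the weight $\rho$, both
$y\mapsto y^\uparrow$ and $y\mapsto y^\downarrow$ preserve the order. For
$c\in\WJ$, put $c^+:=sc$ if $m(c)>0$, and $c^+:=c$ otherwise. By (P2), if $y$
is a lift of $c$, then $y^\uparrow$ is a lift of $c^+$.

\begin{lem}\label{lem:easy}
\mbox{}
\begin{enumerate}
\item[\rm(1)] Let $x=ut_\xi$. Every $c\succeq\ol x$ has the form
$\ol{wt_\zeta}$, with $w$ minimal in $wW_J$ and
$\zeta-\xi\in\sum_{j\notin J}\BZ_{\ge0}\alpha_j^\vee$. Hence
$\nul(c\lambda)\le\nul(x\lambda)$, and each value of $\nul(c\lambda)$ is taken
by finitely many $c\succeq\ol x$.
\item[\rm(2)] For $\xi\in Q^\vee$, the map $c\mapsto\ol{ct_\xi}$ is an
automorphism of each order $\preceq_a$, and
$\up(xt_\xi,\ol{ct_\xi})=\up(x,c)t_\xi$ whenever $\up(x,c)$ exists.
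\item[\rm(3)] {\rm(cf.\ \cite{AK})} For every $x\in W_\af$, there is a chain
$x\prec s_{i_1}x\prec\dots\prec s_{i_l}\cdots s_{i_1}x$, with
$i_1,\dots,i_l\in I_\af$, that ends in a translation.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq:coset} and \eqref{eq:mono}, since
$\lambda_j>0$ for $j\notin J$.

(2) The map $y\mapsto yt_\xi$ is an automorphism of $\BG$, and it permutes the
cosets \eqref{eq:coset}. This gives the second assertion. By (P4), the induced
map on $\WJ$ is an order automorphism, so it preserves the covering relations,
which are the edges $b\to c=s_\beta b$. It also preserves
$b\lambda-c\lambda=\pair{b\lambda}{\beta^\vee}\beta$, and hence the integer
$\pair{b\lambda}{\beta^\vee}$.

(3) Let $x=wt_\xi$, and take a reduced expression
$t_{2\rho^\vee}w^{-1}=s_{i_l}\cdots s_{i_1}$. The root
$\beta:=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ is positive, so
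$w^{-1}\beta=\alpha+p\delta$ with $\alpha\in\Delta$ and $p\ge0$. The root
$t_{2\rho^\vee}w^{-1}\beta=\alpha+(p-\pair{\alpha}{2\rho^\vee})\delta$ is
negative, which forces $\alpha\in\Delta^+$. Thus
$x^{-1}\beta\in\Delta^++\BZ\delta$, and the $k$-th step goes up by (P2).
\end{proof}

\begin{lem}\label{lem:lift}
Let $b,c\in\WJ$.
\begin{enumerate}
\item[\rm(1)] If $c\succeq_ab$, then $am(c)\equiv am(b)$ modulo $\BZ$.
\item[\rm(2)] Assume that $m(b)\ge0$. Then $c\succeq_ab$ if and only if
$c^+\succeq_ab^+$ and at least one of the conditions $am(b)\in\BZ$ and
$m(c)>0$ holds.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $a(d\lambda-s_\beta d\lambda)\in\BZ\beta$ for an
$a$-edge $d\to s_\beta d$. For part (2), we use three observations on an edge
$d\to d'$ of $\BG^J$.
\begin{enumerate}
\item[(i)] If $d'=sd$, it is an $a$-edge exactly when $am(d)\in\BZ$.
\item[(ii)] If it is an $a$-edge and $m(d)m(d')>0$, then $sd\to sd'$ is an
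$a$-edge. Indeed, $s$ changes both lengths by the same amount, and preserves
the pairing.
\item[(iii)] If $m(d)>0\ge m(d')$ or $m(d)\ge0>m(d')$, then $d'=sd$. This
follows from (P3) by comparing lengths.
\end{enumerate}

Suppose that there is a path of $a$-edges from $b$ to $c$. If $am(b)\in\BZ$,
then $d^+\preceq_a(d')^+$ for each of its edges $d\to d'$. For $m(d)>0$, this
follows from (ii) or (iii); for $m(d)\le0$, we have
$d^+=d\preceq_ad'\preceq_a(d')^+$ by (1) and (i). If $am(b)\notin\BZ$, then
$m(b)>0$, and no edge of the path has $d'=sd$. So $m$ stays positive along the
path by (iii), and (ii) gives $sc\succeq_asb$.

Conversely, assume the stated conditions. If $m(c)\le0$, then $am(b)\in\BZ$,
and $c=c^+\succeq_ab^+\succeq_ab$. If $m(c)>0$, take a path of $a$-edges
$b^+=d_0\to\dots\to d_l=sc$, and let $j$ be minimal such that
$m(d_j),\dots,m(d_l)$ are all negative. By (ii), $sd_j\preceq_ac$. If $j=0$,
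then $sd_0=b$, and we are done. If $j>0$, then $sd_j=d_{j-1}$ by (iii). Hence
$am(b)\in\BZ$ by (i) and (1), and
$b\preceq_ab^+\preceq_ad_{j-1}\preceq_ac$.
\end{proof}

\section{Proof of Proposition~\ref{prop:Deo}.}\label{sec:Deo}

First let $x=t_\xi$, and write $c=\ol{wt_\zeta}$ as in
Lemma~\ref{lem:easy}\,(1). We use \eqref{eq:mono} repeatedly. We have
$wt_\zeta\succeq t_\xi$. If a lift $wut_{\zeta+\gamma}$, with $u\in W_J$ and
$\gamma\in Q_J^\vee$, lies above $t_\xi$, then $\gamma\ge0$, and so this lift
lies above $wt_\zeta$. Thus
\begin{equation}\label{eq:base}
\up(t_\xi,\ol{wt_\zeta})=wt_\zeta .
\end{equation}

By Lemma~\ref{lem:easy}\,(3), it remains to pass from $sx$ to $x$, where
$s=s_i$ and $x\prec sx$. Choose $\lambda\in P^+$ with
$J=\{j\mid\lambda_j=0\}$, and use the notation of Appendix~\ref{sec:basic}.
Lemma~\ref{lem:lift}\,(2) with $a=1$ gives $c^+\succeq\ol{sx}$, so
$y:=\up(sx,c^+)$ exists. We claim that
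\begin{equation}\label{eq:up}
\up(x,c)=\begin{cases}
y&\text{if }m(c)<0,\\
y^\downarrow&\text{if }m(c)\ge0;
\end{cases}
\end{equation}
note that $y^\downarrow=sy$ if $m(c)>0$. The right-hand side is a lift of $c$
by (P2), and it lies above $x$ because
$y\succeq y^\downarrow\succeq(sx)^\downarrow=x$. Let $v\succeq x$ be any lift
of $c$. Then $v^\uparrow\succeq sx$ is a lift of $c^+$, so
$v^\uparrow\succeq y$. If $m(c)<0$, this says that $v\succeq y$. In every case,
it gives $v\succeq v^\downarrow\succeq y^\downarrow$. This proves
\eqref{eq:up}, and the proposition. \qed

\section{The scheme structure of $\QG$.}\label{sec:scheme}

Let $L_i$ be the simple $\Fg$-module with lowest weight vector $u_i$ of weight
$-\varpi_i$. Replacing $X_i$ by its quotient $L_i[z^{\pm1}]$ in
Sections~\ref{subsec:ext} and~\ref{sec:geo} produces subrings
$R'_x\subset R_x$ and reduced orbit closures
$\mathbf Q'(x)\subset\prod_i\BP(L_i\bra z)$. The scheme
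$\mathbf Q':=\mathbf Q'(e)$ is the reduced scheme of Drinfeld-Pl\"ucker data
of \cite{FM} and \cite[Sect.~4.2]{KNS}. In types $A$ and $C$, we have
$X_i=L_i[z^{\pm1}]$, and hence $\mathbf Q'(x)=\QG(x)$. In every other type,
$\theta$ is a fundamental weight. Put
$\Gamma'_x(\mu):=H^0(\mathbf Q'(x),\CL(\mu))$.

\begin{prop}
Assume that $\theta$ is a fundamental weight. Then
$\Gamma'_e(\mu)\subsetneq R_e(\mu)$ for all $\mu\in\theta+P^+$. Moreover, if
the $K$-group and its classes are formed with $\mathbf Q'$ in place of $\QG$,
then \eqref{eq:PC} fails for $x=e$ and some fundamental weight $\lambda$.
\end{prop}

\begin{proof}
The proof of the inclusion $\Gamma_x\subset R_x(\nu)$ in Theorem~\ref{thm:BW}
applies equally to sections on $\mathbf Q'(x)$, viewed as rational sections on
$\QG(x)$. It gives $\Gamma'_x(\mu)\subset R_x(\mu)$ for all $x\in\Wp$.

Take root vectors $E_{\pm\theta}$ and an invariant form with
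$(E_\theta,E_{-\theta})=1$. By Theorem~\ref{thm:known}\,(2), the function
$\vartheta(g):=(g^{-1}\partial_zg|_{z=0},E_{-\theta})$ on $G\bra z$ lies in
$R_e(\theta)$. Let $\sigma_i(g)$ be the coefficient of $zu_i$ in $gu_i$.
Suppose that $\vartheta\prod_i\sigma_i^{k_i}$ is a section on $\mathbf Q'$ for
some $k_i\ge0$. Restricting it to the affine chart
$\{\prod_i\sigma_i\ne0\}$ shows that, after the $k_i$ are increased, it is a
polynomial in the coordinates of the vectors $gu_i$. Evaluate this identity at
the point
\[
g=\exp\Bigl(\frac{\tau E_\theta}{z-\epsilon}\Bigr)
\prod_{i\in I}\alpha_i^\vee(z-\epsilon)^{-1}
\]
of $G\bra z$ with values in $\BC[\epsilon^{\pm1},\tau]/(\tau^2)$. We have
$gu_i=(z-\epsilon)u_i+\tau E_\theta u_i$, so $\sigma_i(g)=1$, and the value of
the polynomial has no pole in $\epsilon$. But
$\sum_i\pair{\theta}{\alpha_i^\vee}=1$, so the $E_\theta$-component of
$g^{-1}\partial_zg$ is $-\tau/(z-\epsilon)$, and
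$\vartheta(g)=\tau/\epsilon$. This contradiction proves the first assertion.

Put $d_x(\mu):=\chi_x(\mu)-\gch\Gamma'_x(\mu)$, which has nonnegative
coefficients. Suppose that \eqref{eq:PC} holds on $\mathbf Q'$ for $x=e$ and
all fundamental weights. Subtracting it from Theorem~\ref{thm:B}, and keeping
only the path $(e;0,1)$, we obtain
$d_e(\mu+\varpi_i)\ge e^{\varpi_i}d_e(\mu)$ coefficientwise, for all $i$ and
all sufficiently dominant $\mu$. Thus $e^{-\mu}d_e(\mu)$ is nonzero and
nondecreasing in $\mu$.

On the other hand, let $\pi_i(g)$ be the coefficient of $u_i$ in $gu_i$. The
open $\Iw$-orbit is the affine chart $\{\prod_i\pi_i\ne0\}$ of $\mathbf Q'$.
It is isomorphic to $N\bra z\times\ker(H\bra z\to H)$, so its coordinate ring
has finite-dimensional weight spaces. Division by $\prod_i\pi_i^{\mu_i}$
embeds $R'_e(\mu)\subset\Gamma'_e(\mu)\subset R_e(\mu)$ into this ring, and
the images of the $R'_e(\mu)$ increase and exhaust it. Hence each coefficient
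of $e^{-\mu}d_e(\mu)$ vanishes for sufficiently dominant $\mu$, a
contradiction.
\end{proof}

\end{document}
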